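\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\gC}{\mathfrak g_{\mathbb C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A commutator proof of the Li--Zheng theorem]{A commutator proof of the Li--Zheng theorem on nilmanifolds with constant holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zheng proved that a nilpotent Lie group with a left-invariant Hermitian structure of constant Chern holomorphic sectional curvature is a complex Lie group, and hence Chern flat. We give a one-page proof that uses no adapted frame, no structure constants and no induction. The main point is that two curvature operators attached to a left-invariant holomorphic vector field are commutators. We also show that the holomorphic sectional curvature takes both signs unless the group is complex.
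\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be the curvature of the Chern connection $\nabla$ of a Hermitian manifold. The holomorphic sectional curvature of a nonzero $(1,0)$-vector $X$ is
\[
H(X)=Q(X)/|X|^4,\qquad\text{where } Q(X)=R_{X\bar XX\bar X}.
\]
Throughout, $G$ is a connected nilpotent Lie group of real dimension $2n>0$, with a left-invariant complex structure $J$ and a compatible left-invariant metric $g$.

\begin{theorem}[Li--Zheng]\label{main}
If the holomorphic sectional curvature of $(G,J,g)$ is a constant $c$, then $c=0$, $R=0$, and $(G,J)$ is a complex Lie group.
\end{theorem}

A \emph{complex nilmanifold} in the sense of \cite{LZ} is a compact Hermitian manifold whose universal cover is such a $(G,J,g)$. Curvature is local, so Theorem~\ref{main} gives \cite[Theorem~E]{LZ} in full.

\subsection*{Previous work}
Theorem~\ref{main} confirms, for nilmanifolds, the conjecture that a compact Hermitian manifold with constant $H$ is K\"ahler or Chern flat. Qin and Tian \cite{QT} have recently constructed compact examples with $H=0$ and $R\ne0$, so the conjecture fails in general.

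The proof in \cite{LZ} starts from Salamon's structure theorem \cite[Theorem~1.3]{Sal}, which supplies a triangular unitary frame. It expands $R$ and its symmetrization in structure constants, and gets $c=0$ from the first and last vectors of the frame. It then eliminates the mixed structure constants by two nested inductions. This is the simplest earlier proof that we know of.

Huang and Zheng \cite{HZ} proved that constant $H$ forces Chern flatness on solvable Lie algebras with $J$-invariant derived algebra. They quote \cite{LZ} for the nilpotent case and run the same double induction on the derived algebra. Guan and Guo \cite{GG} treated two-step solvmanifolds by reducing to \cite{HZ}. Chen and Zheng \cite{CZ} studied the related problem for mixed curvature on several classes, including nilmanifolds.

\subsection*{What is new}
We replace both inductions by one observation. If $Z$ is a left-invariant holomorphic vector field, then the operators $R(Z,\bar Z)$ and $X\mapsto R(X,\bar Z)Z$ are commutators, and so have trace zero. We replace Salamon's theorem by the choice of a longest nonzero product of connection operators. The resulting proof, in Section~\ref{proof}, uses only the definitions and elementary linear algebra.

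Some ingredients have antecedents. Our vectors $U$ and $Z$ play the roles of the first and last frame vectors in \cite{LZ}. Formula \eqref{bochner} is the usual Bochner formula. Cancellation of curvature terms after summing over a frame is used, for other components, in \cite{HZ,GG}.

The method also gives a stronger statement, which to our knowledge is new. It is a Hermitian analogue of Wolf's theorem \cite{Wolf} that a left-invariant metric on a nonabelian nilpotent group has sectional curvatures of both signs.

\begin{theorem}\label{signs}
If $(G,J)$ is not a complex Lie group, then $H$ takes both positive and negative values.
\end{theorem}

Theorem~\ref{signs} is proved in Section~\ref{extra}, which is not needed for Theorem~\ref{main}.

\subsection*{Notation}
Let $V$ be the space of left-invariant $(1,0)$-vector fields, with Hermitian product $\ip XY=g(X,\bar Y)$, and let $e_1,\dots,e_n$ be any unitary basis. The complexified Lie algebra is $\gC=V\oplus\bar V$, and both summands are subalgebras because $J$ is integrable. We write $\xi^{1,0}$ for the $V$-component of $\xi\in\gC$. The letters $X,Y,Z,U,W$ denote elements of $V$.

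For $\xi\in\gC$ we regard $\nabla_\xi$ as an endomorphism of $V$. The Chern connection has no torsion of type $(1,1)$ and is metric. On left-invariant fields these two properties read
\begin{equation}\label{chern}
\nabla_{\bar X}Y=[\bar X,Y]^{1,0},\qquad \nabla_X=-(\nabla_{\bar X})^* .
\end{equation}
The curvature is
\[
R(X,\bar Y)=\nabla_X\nabla_{\bar Y}-\nabla_{\bar Y}\nabla_X+\nabla_{[\bar Y,X]},
\qquad R_{X\bar YZ\bar W}=\ip{R(X,\bar Y)Z}{W},
\]
and it satisfies $\overline{R_{X\bar YZ\bar W}}=R_{Y\bar XW\bar Z}$.

\section{Proof of Theorem~\ref{main}}\label{proof}

It suffices to show that $\nabla_{\bar X}=0$ for all $X$. Indeed, \eqref{chern} then gives $\nabla_X=0$, so $R=0$ and $c=0$. It also gives $[\bar V,V]^{1,0}=0$, hence $[\bar V,V]=0$ by conjugation. Thus $V$ and $\bar V$ are ideals. This means that the bracket is $J$-bilinear, so $(G,J)$ is a complex Lie group.

Suppose, then, that some $\nabla_{\bar X}$ is nonzero. We show that $c\le0$ and $c>0$.

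\medskip
\noindent\textbf{Step 1: two vectors.}
Since $\bar V$ is a subalgebra, \eqref{chern} gives
\[
\nabla_{\bar X_1}\cdots\nabla_{\bar X_k}Y=[\bar X_1,[\dots,[\bar X_k,Y]\dots]]^{1,0}.
\]
By nilpotency, all sufficiently long products vanish. Choose a nonzero product $P=\nabla_{\bar X_1}\cdots\nabla_{\bar X_k}$ of maximal length $k\ge1$, and unit vectors $Z\in\im P$ and $U\in\im P^*$. By maximality $\nabla_{\bar X}P=0$ and $\nabla_XP^*=-(P\nabla_{\bar X})^*=0$. Hence
\begin{equation}\label{ZU}
\nabla_{\bar X}Z=0,\qquad \nabla_XU=0\qquad\text{for all }X.
\end{equation}
Moreover $\nabla_{X_1}Z\neq0$, because $Z$ is a nonzero vector in $\im\nabla_{\bar X_1}=(\ker\nabla_{X_1})^\perp$.

\medskip
\noindent\textbf{Step 2: $c\le0$.}
Let $Y$ be $Z$ or $U$. By \eqref{chern} and \eqref{ZU}, $\ip{\nabla_XY}{Y}=-\ip{Y}{\nabla_{\bar X}Y}=0$ for all $X$. So $\ip{\nabla_\xi Y}{Y}=0$ for all $\xi\in\gC$. The bracket term in the curvature therefore drops out, leaving
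\begin{equation}\label{bochner}
R_{X\bar XY\bar Y}=|\nabla_XY|^2-|\nabla_{\bar X}Y|^2\qquad(Y=Z\text{ or }U).
\end{equation}
In particular, $c=Q(U)=-|\nabla_{\bar U}U|^2\le0$.

\medskip
\noindent\textbf{Step 3: $c>0$.}
Define complex-linear endomorphisms $B$ and $N$ of $V$ by
\[
BX=\nabla_XZ,\qquad NX=\nabla_{\bar Z}X=[\bar Z,X]^{1,0}.
\]
By Step~1, $B\ne0$, $NZ=0$, and $\nabla_\xi Z=B(\xi^{1,0})$ for all $\xi\in\gC$. The bracket $[\bar Z,Z]$ is purely imaginary and has $(1,0)$-part $NZ=0$, so it vanishes. The definition of $R$ now gives two commutators:
\begin{align*}
R(Z,\bar Z)&=NN^*-N^*N,\\
R(X,\bar Z)Z&=\nabla_{[\bar Z,X]}Z-\nabla_{\bar Z}\nabla_XZ=(BN-NB)X.
\end{align*}
The coefficient of $t\bar t$ in $Q(Z+tX)$, for $t\in\mathbb C$, is
\[
S(X)=R_{X\bar XZ\bar Z}+\ip{R(Z,\bar Z)X}{X}+2\re\ip{R(X,\bar Z)Z}{X}.
\]
The first term is $|BX|^2$ by \eqref{bochner}. Since commutators have trace zero,
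\begin{equation}\label{trace}
\sum_iS(e_i)=\sum_i|Be_i|^2>0.
\end{equation}
On the other hand, $Q(Z+tX)=c|Z+tX|^4$ gives $S(X)=2c\,(|X|^2+|\ip XZ|^2)$. Thus $c>0$, contradicting Step~2. \qed

\section{Proof of Theorem~\ref{signs}}\label{extra}

Suppose that $(G,J)$ is not a complex Lie group. Then some $\nabla_{\bar X}$ is nonzero, and we choose $Z$ as in Step~1. Formulas \eqref{ZU}--\eqref{trace} were derived without any assumption on $H$, so they still hold.

By \eqref{bochner}, $Q(Z)\ge0$. By \eqref{trace}, $S(e_i)>0$ for some $i$. The mean of $Q(Z+te_i)$ over the circle $|t|=r$ is
\[
Q(Z)+r^2S(e_i)+r^4Q(e_i),
\]
which is positive for small $r>0$. So $H$ takes a positive value.

To get a negative value, it is now enough to show that the mean of $H$ over the unit sphere of $V$ is nonpositive. On a compact quotient this can be deduced from Gauduchon's comparison of the two Chern scalar curvatures \cite{Gau}. We give a direct proof that needs no lattice.

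The mean of $x_i\bar x_jx_k\bar x_l$ over the unit sphere of $\mathbb C^n$ is $(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})/(n(n+1))$. This gives Berger's formula for the mean of $H$:
\begin{equation}\label{mean}
\frac1{n(n+1)}\Big(\sum_{i,k}R_{e_i\bar e_ie_k\bar e_k}+\sum_{i,k}R_{e_i\bar e_ke_k\bar e_i}\Big).
\end{equation}
For $\xi\in\gC$, define an endomorphism $A_\xi$ of $V$ by $A_\xi X=[\xi,X]^{1,0}$. If $\xi\in\bar V$, then $A_\xi=\nabla_\xi$ is nilpotent by Step~1. If $\xi\in V$, then $A_\xi=\operatorname{ad}\xi|_V$ and $\nabla_\xi=-(\nabla_{\bar\xi})^*$ are also nilpotent. By linearity, $A_\xi$ and $\nabla_\xi$ have trace zero for every $\xi\in\gC$. Hence every $R(X,\bar Y)$ has trace zero, and the first sum in \eqref{mean} vanishes.

For the second sum, fix $Y$ and put $L=\nabla_{\bar Y}$ and $CX=\nabla_XY-[X,Y]$. By \eqref{chern}, $\nabla_\xi Y=C(\xi^{1,0})+[\xi,Y]^{1,0}$ for all $\xi\in\gC$. Using this for $\xi=X$ and $\xi=[\bar Y,X]$, and then the Jacobi identity, we get
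\begin{align*}
R(X,\bar Y)Y&=\nabla_X\nabla_{\bar Y}Y+(CL-LC)X+\big([[\bar Y,X],Y]-[\bar Y,[X,Y]]\big)^{1,0}\\
&=\nabla_X\nabla_{\bar Y}Y+(CL-LC)X+A_{[\bar Y,Y]}X.
\end{align*}
Take the trace in $X$. With $\eta=\sum_i\nabla_{\bar e_i}e_i$, this gives
\[
\sum_iR_{e_i\bar YY\bar e_i}=\sum_i\ip{\nabla_{e_i}\nabla_{\bar Y}Y}{e_i}=-\ip{\nabla_{\bar Y}Y}{\eta}.
\]
Summing over $Y=e_1,\dots,e_n$ shows that \eqref{mean} equals $-|\eta|^2/(n(n+1))\le0$. \qed

\begin{example}
For the Kodaira surface, take $n=2$ with $[\bar e_1,e_1]=e_2-\bar e_2$ and $e_2,\bar e_2$ central. The only nonzero derivatives of the frame are $\nabla_{\bar e_1}e_1=e_2$ and $\nabla_{e_1}e_2=-e_1$. One may take $P=\nabla_{\bar e_1}$, $Z=e_2$ and $U=e_1$. Here
\[
Q(x_1e_1+x_2e_2)=|x_1|^2\big(|x_2|^2-|x_1|^2\big).
\]
So $Q(U)=-1$, both sides of \eqref{trace} equal $1$, and $H$ has mean $-1/6$, in agreement with $\eta=e_2$.
\end{example}

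\end{document}
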